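\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\title{Pullback of residue currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon X\to Y$ be a holomorphic mapping between complex manifolds. We show that every pseudomeromorphic current on $Y$ has a pullback under $f$ which commutes with $\partial$ and $\debar$ and induces the usual map in cohomology. For pseudosmooth currents this confirms an expectation of Samuelsson Kalm. For open mappings the pullback is canonical, functorial and $\Ok_Y$-linear. No other mapping admits an $\Ok_Y$-linear pullback.
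\end{abstract}

\maketitle

\section{Introduction}
Let $X$ and $Y$ be connected complex manifolds, let $n=\dim Y\geq 1$, and let $f\colon X\to Y$ be holomorphic. Unless $f$ is a submersion, a general current on $Y$ has no pullback to $X$. We ask whether the currents of residue theory have one. A current on an open set $V\subset\C^m$ is \emph{elementary} if it is of the form
\begin{equation}\label{elem}
\tau=\alpha\wedge\tau_0,\qquad
\tau_0=\prod_{j\in J}\frac{1}{v_j^{a_j}}\;\bigwedge_{i\in I}\debar\frac{1}{v_i^{a_i}},
\end{equation}
where $\alpha$ is a test form and $I\cap J=\emptyset$. A current $\mu$ on $Y$ is \emph{pseudomeromorphic}, $\mu\in\PM(Y)$, if locally it is a finite sum of direct images $g_*\tau$, with $\tau$ elementary and $g\colon V\to Y$ holomorphic; see \cite{AW1} and \cite[Theorem 2.25]{AW2}. Lelong currents, principal values and Coleff--Herrera products are all of this kind. If one can take $\tau_0=1$ in every term, then $\mu$ is \emph{pseudosmooth}. Such currents have order zero.

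When $Y$ has a Hermitian metric, Samuelsson Kalm, \cite{SK}, defined $f^*\mu$ for pseudosmooth $\mu$. He proved that his operator induces the usual map in de Rham cohomology if $X$ and $Y$ are compact and $Y$ is \emph{good}. This means that the diagonal of $Y\times Y$ is the zero scheme of a section of a holomorphic vector bundle. Whether goodness can be dropped is left open in \cite{SK}, where a positive answer is expected. The operator has two further limitations: it does not apply to currents of positive order, such as most residue currents, and in general it is not functorial. Our two theorems answer the question, remove the first limitation, and show that the second disappears for open mappings. We put $dd^c=\debar\partial/2\pi i$.

\begin{theorem}\label{main}
On any Hermitian manifold $Y$ there are linear operators $\mu\mapsto\mu_\epsilon$, $0<\epsilon\leq1$, from currents to smooth forms, which preserve bidegrees and commute with $\partial$ and $\debar$, such that the following holds for every holomorphic $f\colon X\to Y$.
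\begin{itemize}
\item[i)] If $\mu\in\PM(Y)$ and $\nu\in\PM(X)$, then $f^*\mu_\epsilon\wedge\nu$ converges to a current in $\PM(X)$ as $\epsilon\to0$. In particular we can define
\[
f^*\mu=\lim_{\epsilon\to0}f^*\mu_\epsilon\in\PM(X).
\]
The germ of $f^*\mu$ at $x$ depends only on the germ of $\mu$ at $f(x)$.
\item[ii)] The operator $f^*$ is the usual pullback on smooth forms, and it is the pullback of \cite{SK} on pseudosmooth currents.
\item[iii)] If $\mu\in\PM(Y)$ is closed, then $[f^*\mu]=f^*[\mu]$ in de Rham cohomology. If $X$ is compact, the corresponding statements hold in Dolbeault and in Bott--Chern cohomology.
\end{itemize}
\end{theorem}

In general $f^*$ depends on the metric, as it does in \cite{SK}, and on some auxiliary choices. For an analytic set $E$ we write $\one_E\mu$ for the part of $\mu$ carried by $E$; see Section~\ref{proofs}.

\begin{theorem}\label{open}
Let $f\colon X\to Y$ be holomorphic.
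\begin{itemize}
\item[i)] If $f$ is open, then $f^*$ is independent of all choices, and it is the usual pullback if $f$ is a submersion. Moreover, for smooth forms $\varphi$ and analytic sets $E\subset Y$,
\begin{equation}\label{lin}
f^*(\varphi\wedge\mu)=f^*\varphi\wedge f^*\mu,\qquad f^*\one_E\mu=\one_{f^{-1}E}f^*\mu .
\end{equation}
\item[ii)] If $h\colon Y\to Y'$ is holomorphic and both $h$ and $h\circ f$ are open, then $f^*h^*=(h\circ f)^*$ on $\PM(Y')$.
\item[iii)] If $f$ is not open, then there is no morphism of $f^{-1}\Ok_Y$-modules from $f^{-1}\PM_Y$ to the sheaf of currents on $X$ that preserves bidegrees, commutes with $\debar$, and maps $1$ to $1$.
\end{itemize}
\end{theorem}

It follows that any two pseudomeromorphic currents can be multiplied.

\begin{corollary}\label{prod}
For $\mu,\nu\in\PM(Y)$ put
\[
\mu\bullet\nu=\tfrac12\lim_{\epsilon\to0}(\mu_\epsilon\wedge\nu+\mu\wedge\nu_\epsilon).
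\]
This is a local, graded commutative, $\C$-bilinear product on $\PM(Y)$. It satisfies Leibniz' rule for $\partial$ and $\debar$, it is the exterior product when one factor is smooth, and it induces the cup product in de Rham cohomology.
\end{corollary}

Theorem~\ref{open} rests on the method by which Samuelsson, \cite{S}, proved that the Mellin transform of the residue integral of a complete intersection is analytic at the origin. That method has two parts. First, unwanted terms on a blow-up vanish for degree reasons, because an antiholomorphic form from the base has zero pullback to any set whose image is too small. Second, a $\debar$-identity carries the conclusion from $p$ residue factors to $p+1$. We use the first part in the form of the dimension principle of Andersson and Wulcan, \cite{AW1}. Our observation is that the argument applies to an arbitrary local operator which is linear over smooth forms and commutes with $\debar$. Under a codimension condition, such an operator kills all elementary currents once it kills the constant $1$; see Proposition~\ref{rigid}. Related inductions appear in \cite{BS}. For Theorem~\ref{main} we also need a kernel of pure bidegree concentrated near the diagonal, and we construct it without a section defining the diagonal.

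Several classical constructions are pullbacks in disguise. The principal value $1/f$ of Herrera and Lieberman, \cite{HL}, is the pullback of $1/y$. The Coleff--Herrera product of a complete intersection, \cite{CH}, is the pullback of $\debar(1/y_1)\wedge\cdots\wedge\debar(1/y_n)$. Passare, \cite{P}, defined a commutative product with a Leibniz rule for the currents generated by principal values and their $\debar$-images. For positive closed currents, Dinh and Sibony, \cite{DS}, constructed a pullback under mappings with fibers of constant dimension. Smoothing by kernels built on the blow-up of the diagonal is a familiar device in the work of Bost, Gillet and Soul\'e, \cite{BGS}, and of Dinh and Sibony. The main term of our kernel is modeled on the formulas in \cite{AESWY} and \cite{SK}. To our knowledge, no pullback has previously been defined on all pseudomeromorphic currents, even for finite mappings.

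In Section~\ref{steps} we go through the argument when $Y=\C$. The examples in Section~\ref{examples} show why the hypotheses are there. Complete proofs are given in Section~\ref{proofs}.

\section{The main steps of the proof}\label{steps}
By a \emph{cut-off function} we mean a smooth increasing function $\chi$ on $[0,\infty)$ that is $0$ near $0$ and $1$ on $[1,\infty)$. Let $Y=\C$ and let $w=y'-y$ on $Y\times Y$. The form
\[
\Theta_\epsilon=\frac{1}{2\pi i}\,\debar\chi(|w|^2/\epsilon)\wedge\frac{dw}{w}
\]
is the kernel of convolution with a radial bump function, and we let $\mu_\epsilon$ be this convolution. Suppose that $\mu=g_*\tau$. Then $f^*\mu_\epsilon$ is the direct image on $X$ of $\Theta_\epsilon\wedge\tau$, where now $w=g(v)-f(x)$ on $X\times V$. By the calculus of \cite{AW2}, the current $\Theta_\epsilon\wedge\tau$ has a limit $S\tau$, supported on $A=\{f(x)=g(v)\}$.

Assume that $f$ is not constant, and let $S'$ be the operator obtained from another coordinate on $Y$. We explain why $S\tau=S'\tau$. By the Poincar\'e--Lelong formula, both $S1$ and $S'1$ are the Lelong current of the divisor $A$. Hence $(S-S')(1/v_1^a)$ is supported on $A\cap\{v_1=0\}$. This set has codimension two, because $f$ is open, while the current has bidegree $(1,1)$. The test forms therefore have more antiholomorphic differentials than the support can carry, and the current vanishes. Applying $\debar$ we get $(S-S')\debar(1/v_1^a)=0$. Next, $(S-S')\big(v_2^{-b}\,\debar(1/v_1^a)\big)$ has bidegree $(1,2)$ and support of codimension three, so it vanishes too. Continuing, we reach every elementary current.

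On a general manifold there is no global $w$, only a function $\rho$ that plays the role of $|w|^2$. The natural kernel is then a regularization of $\sum_k c_{n-k}\wedge(dd^c\log\rho)^k$, where the $c_j$ are the Chern forms of $Y$. Off the diagonal this form is closed but not zero, so the kernel is not concentrated near the diagonal. We subtract a correction found on the blow-up of the diagonal. The correction is invisible to pseudosmooth currents, which is why we recover the operator of \cite{SK}.

\section{Three examples}\label{examples}
Let $Y=\C$, with the smoothing of Section~\ref{steps}. If $\mu$ is the Dirac distribution, viewed as a $(0,0)$-current, then $\mu_\epsilon=\chi'(|y|^2/\epsilon)/\pi\epsilon$. For $f(x)=x^2$ the mass of $f^*\mu_\epsilon$ is a positive constant times $\epsilon^{-1/2}$, so there is no limit. Thus Theorem~\ref{main} fails for general currents, even for finite mappings. On the other hand, $(1/y)_\epsilon=\chi(|y|^2/\epsilon)/y$. For non-constant $f$ it follows that $f^*(1/y)=1/f$ and $f^*\debar(1/y)=\debar(1/f)$.

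Next let $f$ be the constant mapping $0$. The same formula gives $f^*(1/y)=0$, while $f^*(y\cdot 1/y)=1$. So the first identity in \eqref{lin} fails. In the same way one finds that
\[
\frac1y\bullet\debar\frac1y=\frac12\,\debar\frac{1}{y^2},
\]
as Leibniz' rule demands. Since $y\,\debar(1/y)=0$, the product $\bullet$ is neither associative nor bilinear over functions.

Finally, goodness is a real restriction. On a generic complex torus of dimension at least three, every holomorphic vector bundle is a successive extension of flat line bundles, \cite{V}. A non-zero section of such a bundle has no zeros. A point is therefore not the zero set of a section, and the torus is not good.

\section{The proofs}\label{proofs}
We use the following facts about pseudomeromorphic currents on manifolds. They are proved in \cite{AW1} and \cite{AW2}; see also the summary in \cite[Section 2]{SK}. A current is \emph{almost semi-meromorphic} if it is the direct image, under a modification, of the principal value of a smooth form divided by a holomorphic section of a line bundle.

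\begin{itemize}
\item[(A)] The class $\PM$ is closed under $\partial$, $\debar$, multiplication by smooth forms, tensor products, and direct images under holomorphic mappings that are proper on the support.
\item[(B)] (The dimension principle.) If $\nu\in\PM$ has bidegree $(*,q)$ and is supported in an analytic set of codimension greater than $q$, then $\nu=0$. Also, if a holomorphic function $u$ vanishes on the support of $\nu\in\PM$, then $\bar u\nu=0$ and $d\bar u\wedge\nu=0$.
\item[(C)] Let $\sigma\not\equiv0$ be a holomorphic section of a Hermitian vector bundle, with zero set $E$. Let $a$ be almost semi-meromorphic and smooth outside $E$. For $\nu\in\PM$, the currents $\chi(|\sigma|^2/\epsilon)\,a\wedge\nu$ have a pseudomeromorphic limit, which does not depend on the cut-off function $\chi$.
\item[(D)] For $a=1$ this limit is denoted by $\nu-\one_E\nu$. The operator $\one_E$ depends only on the set $E$ and commutes with multiplication by smooth forms. The current $\one_E\nu$ is supported in $E\cap\operatorname{supp}\nu$, and $\one_Eg_*\nu=g_*\one_{g^{-1}E}\nu$.
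\end{itemize}

Let $Z=Y\times Y$, with projections $\pi_1,\pi_2$ and diagonal $\Delta$. We use the notation $\pi_X$, $\pi_V$, and so on, for other projections from products. Let $c_j$ be the pullback under $\pi_1$ of the $j$th Chern form of $TY$. In a chart, $\Delta$ is defined by $w=y'-y$. Choose a smooth function $\rho$ on $Z$, positive outside $\Delta$, such that $\{\rho\leq1\}$ is proper over both factors and such that, locally near $\Delta$,
\[
\rho=\sum H_{jk}w_j\bar w_k,
\]
where the smooth Hermitian matrix $H$ restricts on $\Delta$ to the metric of $TY$. This local shape is preserved by changes of coordinates and by convex combinations, so $\rho$ can be built with a partition of unity. Fix a cut-off function $\chi$ and put
\[
\chi_\epsilon=\chi(\rho/\epsilon),\qquad \vartheta=\frac{\partial\log\rho}{2\pi i},\qquad \omega=\debar\vartheta=dd^c\log\rho,
\]
the last two on $Z\setminus\Delta$.

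Let $W$ be a connected manifold and let $G\colon W\to Z$ be holomorphic. If $G(W)\subset\Delta$, put $M_0^G=1$ and $M_k^G=0$ for $k\geq1$. Otherwise put $M_0^G=0$ and
\[
M_k^G=\lim_{\epsilon\to0}G^*\big(\debar\chi_\epsilon\wedge\vartheta\wedge\omega^{k-1}\big),\qquad k\geq1.
\]
These limits exist and are independent of $\chi$; see \cite[Section 2]{SK}. We need King's formula in the following form, \cite[Proposition 1.5]{AESWY}.
\begin{itemize}
\item[(E)] If $A=G^{-1}\Delta$ has codimension $n$, then $M_k^G=0$ for $k<n$. Moreover, whatever the metric, $M_n^G$ is the Lelong current $[A]$, with the multiplicities given by the ideal generated by $G^*w$.
\end{itemize}

We first construct the kernel. Its construction depends on Lemma~\ref{blow} below.

\begin{proposition}\label{kernel}
There are smooth closed $(n,n)$-forms $\Theta_\epsilon$ on $Z$, supported in $\{\rho\leq\epsilon\}$, with the following property. For every holomorphic $G\colon W\to Z$ and every $\nu\in\PM(W)$, the limit
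\[
S_G\nu=\lim_{\epsilon\to0}G^*\Theta_\epsilon\wedge\nu
\]
exists and is pseudomeromorphic, and
\begin{equation}\label{S1}
S_G1=\sum_{k=0}^nG^*c_{n-k}\wedge M_k^G .
\end{equation}
\end{proposition}

\begin{proof}
Let $p\colon\tilde Z\to Z$ be the blow-up along $\Delta$, with exceptional divisor $D$. If $s$ is a local equation of $D$, then $p^*\rho$ is $|s|^2$ times a smooth positive function. Hence $\omega$ extends smoothly to $\tilde Z$, and $\vartheta$ is a smooth form divided by $s$. The divisor $D$ is the bundle of lines in $TY$, and the pullback of $\omega$ to $D$ is the Chern form of $\Ok(1)$ with the induced metric. Consider the smooth closed $(n,n)$-form
\[
\Xi=\sum_{k=0}^np^*c_{n-k}\wedge\omega^k
\]
on $\tilde Z$. Its pullback to $D$ is the top Chern form of $TY\otimes\Ok(1)$. This bundle has a nowhere vanishing holomorphic section, so by the theorem of Bott and Chern, \cite{BC}, its top Chern form is $dd^c$-exact. We can therefore apply the following lemma.

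\begin{lemma}\label{blow}
Let $\Xi$ be a smooth closed $(n,n)$-form on $\tilde Z$ whose pullback to $D$ is $dd^c$-exact. Then
\[
\Xi=p^*\xi+dd^c\eta,
\]
where $\eta$ is a smooth $(n-1,n-1)$-form on $\tilde Z$, and $\xi$ is a smooth closed $(n,n)$-form on $Z$ whose pullback to $\Delta$ vanishes.
\end{lemma}

Let $\kappa$ be a primitive of $t\mapsto\chi(e^t)$ and put
\[
\omega_\epsilon=dd^c\kappa(\log(\rho/\epsilon))=\debar(\chi_\epsilon\vartheta)=\debar\chi_\epsilon\wedge\vartheta+\chi_\epsilon\omega .
\]
This is a smooth closed form on $Z$. Since $\debar\chi_\epsilon\wedge\debar\chi_\epsilon=0$, we have $\omega_\epsilon^k=\debar(\chi_\epsilon^k\vartheta\wedge\omega^{k-1})$ for $k\geq 1$. Define
\begin{equation}\label{theta}
\Theta_\epsilon=c_n-\xi+\sum_{k=1}^nc_{n-k}\wedge\debar\big(\chi_\epsilon^k\vartheta\wedge\omega^{k-1}\big)-dd^c(\chi_\epsilon\eta).
\end{equation}
It is smooth on $Z$, since $\chi_\epsilon$ vanishes near $\Delta$, and it is closed. Where $\rho>\epsilon$ it equals $\Xi-\xi-dd^c\eta=0$.

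If $G(W)\subset\Delta$, then $G^*\Theta_\epsilon=G^*c_n$ and there is nothing more to prove. Assume that $G(W)\not\subset\Delta$. The assertions are local on $W$. By Hironaka's theorem there is a modification $q\colon W'\to W$, with $W'$ smooth, such that $G\circ q$ lifts to $\tilde Z$. It follows that $G^*(\vartheta\wedge\omega^{k-1})$ and $G^*\eta$ are almost semi-meromorphic and smooth outside $G^{-1}\Delta$. Near that set, $G^*\rho$ is the squared norm of the holomorphic tuple $G^*w$ in a smooth metric.

For a smooth form $b$ we have
\[
\debar b\wedge\nu=\debar(b\wedge\nu)\pm b\wedge\debar\nu,
\]
and similarly for $\partial$. Apply this once to each term of the sum in \eqref{theta}, and twice to the last term. Then $G^*\Theta_\epsilon\wedge\nu$ becomes $G^*(c_n-\xi)\wedge\nu$ plus finitely many terms, each obtained from a current $G^*\chi_\epsilon^k\,a\wedge\nu'$ by differentiating and multiplying by smooth forms. Here $a$ is one of the almost semi-meromorphic currents above, and $\nu'$ is one of $\nu$, $\partial\nu$, $\debar\nu$, $\debar\partial\nu$. Since $\chi^k$ is a cut-off function, (A) and (C) show that $S_G\nu$ exists and is pseudomeromorphic.

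To compute $S_G1$, write \eqref{theta} as
\[
\Theta_\epsilon=\sum_{k=1}^nc_{n-k}\wedge\debar\chi_\epsilon^k\wedge\vartheta\wedge\omega^{k-1}
+\Big(\sum_{k=0}^n\chi_\epsilon^k\,c_{n-k}\wedge\omega^k-\xi-dd^c(\chi_\epsilon\eta)\Big).
\]
On $W'$ the pullbacks of $\omega$ and $\eta$ are smooth, and the pullback of $\chi_\epsilon$ tends boundedly to $1$ almost everywhere. So on $W'$ the expression in parentheses tends to the pullback of $\Xi-p^*\xi-dd^c\eta=0$. Applying $q_*$, we see that only the first sum contributes to $S_G1$. This gives \eqref{S1}.
\end{proof}

The lemma is a relative form of the known blow-up formulas for Dolbeault and Bott--Chern cohomology; cf.\ \cite{RYY} and \cite{St}. We include a proof, since we need the condition on $\Delta$ and do not assume compactness.

\begin{proof}[Proof of Lemma~\ref{blow}]
Let $K$ be the double complex of smooth forms on $Z$ with vanishing pullback to $\Delta$, and let $\Omega^j_{Z,\Delta}$ be the sheaf of holomorphic $j$-forms with this property. Define $\tilde K$ and $\Omega^j_{\tilde Z,D}$ in the same way. Pullback to a closed submanifold is surjective on the sheaves of smooth and of holomorphic forms. Hence $(K^{j,*},\debar)$ computes $H^*(Z,\Omega^j_{Z,\Delta})$, and $(\tilde K^{j,*},\debar)$ computes $H^*(\tilde Z,\Omega^j_{\tilde Z,D})$.

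Use $(w,y)$ as local coordinates on $Z$. The forms $dw_i/s$ and $dy_i$ are a frame for $\Omega^1_{\tilde Z}(\log D)$, and $\Omega^j_{\tilde Z,D}=s\,\Omega^j_{\tilde Z}(\log D)$. Over the coordinate chart we thus have
\[
\Omega^j_{\tilde Z,D}=\bigoplus_{|I|+|J|=j}\Ok\big((|I|-1)D\big)\,dw_I\wedge dy_J .
\]
For $-1\leq l\leq n-1$ the sheaf $\Ok(lD)$ has no higher direct images under $p$. Its direct image is $\Ok_Z$ if $l\geq0$, and the ideal of $\Delta$ if $l=-1$. It follows that $Rp_*\Omega^j_{\tilde Z,D}=\Omega^j_{Z,\Delta}$. Therefore the injection $p^*\colon K\to\tilde K$ is an isomorphism on $\debar$-cohomology. By conjugation it is also an isomorphism on $\partial$-cohomology. So both $\partial$ and $\debar$ are exact on $C=\tilde K/p^*K$.

We claim that every $x\in C^{j,l}$ with $\partial x=\debar x=0$ is in the image of $\debar\partial$. This is trivial for $l<0$, and we use induction over $l$. Write $x=\debar x'$. Then $\partial x'\in C^{j+1,l-1}$ is killed by $\partial$ and $\debar$, so $\partial x'=\partial\debar x''$ for some $x''$. Hence $x'-\debar x''=\partial t$ for some $t$, and $x=\debar\partial t$.

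By hypothesis there is a smooth form $\eta_0$ on $\tilde Z$ such that $\Xi-dd^c\eta_0\in\tilde K$. By the claim, $\Xi-dd^c\eta_0=p^*\xi+dd^c\eta_1$ with $\xi\in K$ and $\eta_1\in\tilde K$. Put $\eta=\eta_0+\eta_1$. Finally, $\xi$ is closed because $p^*\xi$ is.
\end{proof}

The operator $S_G$ is local, has bidegree $(n,n)$, and commutes with $\partial$, $\debar$ and multiplication by smooth forms. Its values are supported in $G^{-1}\Delta$. We next show, by the induction from \cite{S}, that such operators are rigid.

\begin{proposition}\label{rigid}
Let $W$ be a complex manifold and let $V\subset\C^m$ be open. Let $A\subset W\times V$ be an analytic set that meets each $W\times\{v\}$ in codimension at least $N$. Let $S$ be a linear operator taking a pseudomeromorphic current on any open $U\subset V$ to a pseudomeromorphic current on $W\times U$ with support in $A$. Assume that $S$ raises the antiholomorphic degree by $N$, and that it commutes with restriction to open subsets, with $\debar$, and with left multiplication by smooth forms on $V$. If $S1=0$, then $S\tau=0$ for every elementary current $\tau$.
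\end{proposition}

\begin{proof}
The assumption on $A$ implies that
\begin{equation}\label{codim}
\operatorname{codim}\big(A\cap(W\times V')\big)\geq N+\operatorname{codim}V'
\end{equation}
for every analytic set $V'\subset V$. It suffices to treat the current $\tau_0$ in \eqref{elem}. Write $\tau_0=R_I/m_J$, where $R_I$ is the product of the residue factors and $m_J=\prod_{j\in J}v_j^{a_j}$. Put $V_I=\{v_i=0,\ i\in I\}$.

Suppose that $SR_I=0$ and that $J\neq\emptyset$. Where $m_J\neq0$ we have $S(R_I/m_J)=m_J^{-1}SR_I=0$. Outside $V_I$ the current $R_I/m_J$ is itself zero. Hence $S(R_I/m_J)$ is supported in the part of $A$ lying over $V_I\cap\{m_J=0\}$. By \eqref{codim} this set has codimension at least $N+|I|+1$, while the antiholomorphic degree of the current is $N+|I|$. So $S(R_I/m_J)=0$ by (B).

Taking $J=\{j\}$ and applying $\debar$, we get $SR_{I\cup\{j\}}=0$. Since $SR_\emptyset=S1=0$, the proposition follows by induction over $|I|$.
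\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a current $\mu$ on $Y$ put
\[
\mu_\epsilon=\pi_{1*}(\Theta_\epsilon\wedge\pi_2^*\mu).
\]
This is a smooth form of the same bidegree as $\mu$. The operation commutes with $\partial$ and $\debar$, since $\Theta_\epsilon$ is closed and of pure bidegree. Let $F=f\times\id\colon X\times Y\to Z$. Then
\begin{equation}\label{cap}
f^*\mu_\epsilon\wedge\nu=\pi_{X*}\big(F^*\Theta_\epsilon\wedge\pi_Y^*\mu\wedge\pi_X^*\nu\big).
\end{equation}
The supports on the right lie in $F^{-1}\{\rho\leq\epsilon\}$. These sets are proper over $X$ and shrink to the graph of $f$. So i) follows from Proposition~\ref{kernel} and (A). If $\mu=g_*\tau$ and $G=f\times g\colon X\times V\to Z$, then the projection formula gives $f^*\mu_\epsilon=\pi_{X*}(G^*\Theta_\epsilon\wedge\pi_V^*\tau)$, and so
\begin{equation}\label{formula}
f^*g_*\tau=\pi_{X*}S_G(\pi_V^*\tau).
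\end{equation}

By \eqref{S1} and (E), $S_F1$ is the Lelong current of the graph of $f$. Hence $f^*$ is the usual pullback on smooth forms. For pseudosmooth $\mu$, the pullback of \cite{SK} is given, locally on $X$, by
\[
\sum_{k=0}^n\pi_{X*}\big(F^*c_{n-k}\wedge M_k^F\wedge\pi_Y^*\mu\big).
\]
Here $M_0^F\wedge\pi_Y^*\mu=\lim(1-F^*\chi_\epsilon)\pi_Y^*\mu$, and for $k\geq1$ the product is the limit defining $M_k^F$ with the factor $\pi_Y^*\mu$ inserted. (In \cite{SK} the role of $F^*\rho$ is played by $|\Psi|^2$, where $\Psi$ is a section of a Hermitian bundle that defines the graph and induces the given metric on its normal bundle. Locally $F^*\rho$ is of this form.) Let $\mu=g_*\alpha$, with $V$ connected and $\alpha$ a test form. By the projection formula, the sum above equals
\[
\sum_{k=0}^n\pi_{X*}\big(G^*c_{n-k}\wedge M_k^G\wedge\pi_V^*\alpha\big).
\]
By \eqref{S1} and \eqref{formula} this is our $f^*\mu$, and ii) is proved.

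If $d\mu=0$, write $\mu=\varphi+d\beta$, where $\varphi$ is a smooth closed form and $\beta$ is a current. The current $\beta$ need not be pseudomeromorphic. We have
\[
f^*\mu_\epsilon-f^*\varphi_\epsilon=d(f^*\beta_\epsilon),
\]
and the left hand side tends to $f^*\mu-f^*\varphi$. By de Rham's theorem the exact currents form a weakly closed subspace, so $f^*\mu-f^*\varphi$ is exact. On a compact manifold the images of $\debar$ and of $dd^c$ are weakly closed too. The same argument, with these operators in place of $d$, completes the proof of iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{open}]
Recall that $f$ is open if and only if all its fibers have codimension $n$.

i) The statements are local. After shrinking $X$ and using a partition of unity, we may assume that $\mu=g_*\tau$, where $\tau=\alpha\wedge\tau_0$ is as in \eqref{elem} and $V$ is a ball. We may also assume that $f(X)$ and $g(V)$ lie in one coordinate chart. Put $G=f\times g$ and $A=G^{-1}\Delta$, and write $S_G\tau$ for $S_G(\pi_V^*\tau)$. The set $A$ meets $X\times\{v\}$ in a fiber of $f$, so Proposition~\ref{rigid} applies with $N=n$. By \eqref{S1} and (E) we have $S_G1=[A]$.

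Let $S_G'$ come from other choices of the metric, $\rho$, $\chi$, $\xi$ and $\eta$. Then $(S_G-S_G')1=0$, and so $S_G\tau=S'_G\tau$. By \eqref{formula}, $f^*\mu$ is independent of the choices.

If $f$ is a submersion, then $A$ is a submanifold and the projection $r\colon A\to V$ is a submersion. Let $\iota$ be the inclusion of $A$. The operator $\tau\mapsto S_G\tau-\iota_*r^*\tau$ kills $1$, so $S_G\tau=\iota_*r^*\tau$. Since $A$ is the fiber product of $f$ and $g$, the current $\pi_{X*}\iota_*r^*\tau$ is the usual pullback of $g_*\tau$.

To prove the first identity in \eqref{lin}, consider the operators
\[
\tau\mapsto G^*w_j\cdot S_G\tau,\qquad \tau\mapsto S_G\tau\wedge G^*dw_j .
\]
They satisfy the hypotheses of Proposition~\ref{rigid}, and they kill $1$ because $S_G1=[A]$. Thus $S_G\tau$ is annihilated by the pullbacks of $w_j$ and $dw_j$. By (B) it is also annihilated by the pullbacks of $\bar w_j$ and $d\bar w_j$. The form $\pi_2^*\varphi-\pi_1^*\varphi$ has vanishing pullback to $\Delta$, so locally it lies in the ideal generated by the $w_j$, $\bar w_j$, $dw_j$ and $d\bar w_j$. Hence
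\[
f^*(\varphi\wedge\mu)=\pi_{X*}\big(\pi_V^*g^*\varphi\wedge S_G\tau\big)=\pi_{X*}\big(\pi_X^*f^*\varphi\wedge S_G\tau\big)=f^*\varphi\wedge f^*\mu .
\]

For the second identity, note that $\tau_0$ is supported in $V_I=\{v_i=0,\ i\in I\}$, which is irreducible or empty. If $g(V_I)\subset E$, then $\mu$ is supported in $E$ and $f^*\mu$ is supported in $f^{-1}E$, so both sides equal $f^*\mu$. Otherwise $V'=V_I\cap g^{-1}E$ has codimension greater than $|I|$. Then $\one_{g^{-1}E}\tau_0=0$ by (B), and so $\one_E\mu=0$ by (D). The part of $S_G\tau_0$ carried by $f^{-1}E\times V$ is supported in $A\cap(X\times V')$. By \eqref{codim} this set has codimension greater than $n+|I|$, which is the antiholomorphic degree of $S_G\tau_0$. So this part vanishes, and $\one_{f^{-1}E}f^*\mu=0$ by (D).

ii) Let $n'=\dim Y'$; we may assume that $n'\geq1$. As before we may assume that $\mu=g_*\tau$, where $g(V)$ lies in a coordinate chart of $Y'$. For $\nu\in\PM(Y\times V)$ define $f_V^*\nu\in\PM(X\times V)$ by smoothing in the variable of $Y$ only, pulling back by $f\times\id_V$, and letting $\epsilon\to0$. The limit exists by Proposition~\ref{kernel}, applied to $(x,y,v)\mapsto(f(x),y)$. The operator $f_V^*$ is local, preserves bidegrees, and commutes with $\debar$ and with multiplication by smooth forms on $V$. It is the usual pullback where $\nu$ is smooth. If the support of $\nu$ is proper over $Y$, then $\pi_{X*}f_V^*\nu=f^*\pi_{Y*}\nu$, since the corresponding identity holds for each $\epsilon$. By \eqref{formula} we thus have
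\[
f^*h^*\mu-(h\circ f)^*\mu=\pi_{X*}S\tau,\qquad\text{where}\quad S\tau=f_V^*S_{h\times g}\tau-S_{(h\circ f)\times g}\tau .
\]
The values of $S$ are supported in $A=\{h(f(x))=g(v)\}$. Since $h\circ f$ is open, Proposition~\ref{rigid} applies with $N=n'$, and it remains to see that $S1=0$.

Let $u=g(v)-h(y)$ in the chart. Let $b$ be the almost semi-meromorphic Bochner--Martinelli current
\[
b=\frac{\partial\log|u|^2}{2\pi i}\wedge(dd^c\log|u|^2)^{n'-1}
\]
on the relevant open part of $Y\times V$. It is $\debar$-closed where $u\neq0$. Since $h$ is open, (E) for the Euclidean metric gives $\debar b=[u=0]=S_{h\times g}1$. Define $b'$ on $X\times V$ in the same way from $g(v)-h(f(x))$, so that $\debar b'=S_{(h\circ f)\times g}1$. The current $f_V^*b-b'$ is pseudomeromorphic of bidegree $(n',n'-1)$. It vanishes outside $A$, which has codimension $n'$, so it is zero by (B). Applying $\debar$ we get $S1=0$.

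iii) Suppose that such a morphism $\Phi$ exists, and fix $x\in X$. Choose coordinates $y$ centered at $f(x)$ and put $f_j=y_j\circ f$. Let
\[
T_j=\Phi\Big(\debar\frac1{y_j}\wedge\cdots\wedge\debar\frac1{y_1}\Big),\qquad
U_j=\Phi\Big(\frac1{y_j}\,\debar\frac1{y_{j-1}}\wedge\cdots\wedge\debar\frac1{y_1}\Big),
\]
and let $T_0=1$. Then
\[
\debar U_j=T_j,\qquad f_jU_j=T_{j-1},\qquad f_iU_j=0\quad\text{for } i<j .
\]

We claim that if $a\in\Ok_{X,x}$ and $aT_j=0$, then $a\in(f_1,\ldots,f_j)$. This is clear for $j=0$. For $j\geq1$ we use the standard argument behind the duality theorem for Coleff--Herrera products. Let $\delta$ be the differential of the Koszul complex of $f_1,\ldots,f_j$, with generators $e_i$ and with currents as coefficients, so that $\delta$ commutes with $\debar$. For $1\leq i\leq j$ put $u_i=aU_i\,e_i\wedge\cdots\wedge e_1$. Then
\[
\delta u_1=a,\qquad \delta u_{i+1}=\debar u_i\quad\text{for } i<j,\qquad \debar u_j=0 .
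\]
Put $t_{j+1}=0$. By the Dolbeault--Grothendieck lemma we can solve $\debar t_i=u_i-\delta t_{i+1}$ near $x$, successively for $i=j,\ldots,2$. Then $u_1-\delta t_2$ is $\debar$-closed of bidegree $(0,0)$, hence holomorphic, and $\delta(u_1-\delta t_2)=a$. This proves the claim.

Now let $j<n$ and suppose that $af_{j+1}\in(f_1,\ldots,f_j)$. Then $aT_j=af_{j+1}U_{j+1}=0$, so $a\in(f_1,\ldots,f_j)$. Thus $f_1,\ldots,f_n$ is a regular sequence, and the fiber of $f$ through $x$ has codimension $n$ at $x$. Since $x$ was arbitrary, $f$ is open.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{prod}]
The limit exists and is local by \eqref{cap} with $f=\id$. Graded commutativity is built into the definition. Leibniz' rule holds since the smoothing commutes with $\partial$ and $\debar$.

Let $\mu$ be smooth. By Theorem~\ref{open}~i) for $f=\id$ we have $\nu_\epsilon\to\nu$, and so $\mu\wedge\nu_\epsilon\to\mu\wedge\nu$. To treat the other term we may assume that $\nu=g_*\tau$. Let $G=g\times\id\colon V\times Y\to Z$ and let $\gamma\colon V\to V\times Y$ be the graph embedding of $g$. By \eqref{S1} and (E) we have $S_G1=\gamma_*1$. Proposition~\ref{rigid} then gives $S_G(\pi_V^*\tau)=\gamma_*\tau$. By \eqref{cap} it follows that $g^*\mu_\epsilon\wedge\tau\to g^*\mu\wedge\tau$, and hence $\mu_\epsilon\wedge\nu\to\mu\wedge\nu$.

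Finally, let $\mu$ and $\nu$ be closed, and write $\mu=\varphi+d\beta$ with $\varphi$ smooth. Then $\mu_\epsilon\wedge\nu-\varphi_\epsilon\wedge\nu$ is exact, and $\varphi_\epsilon\wedge\nu\to\varphi\wedge\nu$. So the limit of $\mu_\epsilon\wedge\nu$ represents $[\mu]\cup[\nu]$. By symmetry, so does the limit of $\mu\wedge\nu_\epsilon$.
\end{proof}

\begin{remark}
Let $u\not\equiv0$ be holomorphic on $Y$. For $\mu\in\PM(Y)$, the current $(1/u)\mu$ given by (C) is determined by two properties: it is the usual product where $u\neq0$, and it is killed by $\one_{\{u=0\}}$. For open $f$ both properties are preserved by $f^*$, in view of \eqref{lin}. Since $f^*$ also commutes with $\debar$, it maps the iterated Coleff--Herrera product of any tuple $u_1,\ldots,u_p$ of such functions to that of $u_1\circ f,\ldots,u_p\circ f$.
\end{remark}

\end{document}
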